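\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry, mathtools, amsmath, amssymb, amsthm, enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\sgn}{sgn}

\title{Well-posedness of duality solutions to the hard-congestion model\\ and the sharp rate of the Aw-Rascle approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the initial data for which the hard-congestion model on the real line has a duality solution. Under an entropy condition at the initial time, the solution is unique exactly when $1-\rho^0$ is integrable neither at $-\infty$ nor at $+\infty$. It is then given by a convex envelope. This answers a question of Chaudhuri, Mehmood, Perrin and Zatorska. We also prove that solutions of the dissipative Aw-Rascle system with offset $\partial_x\rho^\gamma$ converge to duality solutions as $\gamma\to\infty$, with no one-sided bound on the initial velocity gradient. For smooth compact perturbations of a free state, the error in the cumulative mass is $O(\log\gamma/\gamma)$, and this rate is optimal.
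\end{abstract}

\section{Introduction}
This paper concerns the hard-congestion model on the real line:
\begin{subequations}\label{HC}
\begin{align}
&\partial_t\rho+\partial_x(\rho u)=0,\\
&\partial_t m+\partial_x(mu)=0,\qquad m=\rho u+\partial_x\pi,\\
&0\le\rho\le1,\qquad \pi\ge0,\qquad (1-\rho)\pi=0 .
\end{align}
\end{subequations}
Where the density $\rho$ is below $1$, the medium is a pressureless gas with velocity $u$. Where $\rho=1$, the potential $\pi$ records the compression that the constraint has prevented.

The model goes back to Lefebvre-Lepot and Maury \cite{LM}. Perrin and Westdickenberg \cite{PW} constructed weak solutions when $\rho^0$ is a probability density with finite second moment and $m^0=\rho^0\bar u$ with $\bar u\in L^2(\rho^0)$. They project the free motion onto a set of monotone maps, in the tradition of the convex hull and projection formulas for sticky particles \cite{ERS,BG,NS}. The related constrained Euler equations were studied in \cite{BBCR,Be,Wo}, and recently by Perrin \cite{Pe}, who proposes the projection as a selection principle. The solutions of \cite{Be,Pe} satisfy an Oleinik inequality.

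System \eqref{HC} is the formal limit as $\gamma\to\infty$ of the dissipative Aw-Rascle system
\begin{equation}\label{AR}
\partial_t\rho+\partial_x(\rho u)=0,\qquad \partial_t(\rho w)+\partial_x(\rho wu)=0,\qquad w=u+\partial_x\rho^\gamma ,
\end{equation}
in which $\rho w=\rho u+\partial_x\pi$ with $\pi=\frac{\gamma}{\gamma+1}\rho^{\gamma+1}$. On the torus the limit was justified in \cite{Me}, and in \cite{CNPZ} for a singular offset. Chaudhuri, Mehmood, Perrin and Zatorska \cite{CMPZ} treated the real line. They allowed $m$ to be a measure and gave a meaning to $mu$ through the duality solutions of Bouchut and James \cite{BJ}. Their Theorem 1.12 obtains a duality solution as a subsequential limit, starting from smooth data which satisfy, among other bounds,
\begin{equation}\label{prepared}
(\rho_n^0)^{\gamma_n+1}\,\partial_xu_n^0\le\Big(T\sup_x\frac{\partial_xw_n^0}{\rho_n^0}+\frac1{r_n}\Big)^{-\gamma_n-1},\qquad 0<r_n\le\rho_n^0 .
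\end{equation}
This forces $\partial_xu_n^0\le(r_n/\rho_n^0)^{\gamma_n+1}$, so the data can hardly expand wherever the density exceeds its infimum. The limit data that can be reached in this way are not identified. The short form of the result, \cite[Theorem 1.1]{CMPZ}, has to be read with these hypotheses, since there is no solution for $\rho^0=0$, $m^0=\delta_0$. The same paper shows that uniqueness fails for $\rho^0\equiv1$ and asks whether it can fail for other densities.

We identify the admissible data, answer the uniqueness question, and remove \eqref{prepared}. Uniqueness is governed by the amount of free space on each side,
\begin{equation}
z_\pm:=\int_0^{\pm\infty}(1-\rho^0)\,dx ,
\end{equation}
through the condition
\begin{equation}\label{H}
z_-=-\infty\quad\text{and}\quad z_+=+\infty. \tag{H}
\end{equation}
The following statement summarises our results. The notion of solution is that of Definition \ref{def:sol}.

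\begin{theorem}\label{thm:main}
Let $0\le\rho^0\le1$ and $m^0\in\cM_{loc}(\R)$.
\begin{enumerate}[label=(\roman*)]
\item System \eqref{HC} has a duality solution on some time interval if and only if
\begin{equation}\label{adm}
m^0=\rho^0u^0+\partial_x\pi^0,\qquad u^0\in L^\infty(\R),\qquad 0\le\pi^0\in BV_{loc}(\R),\qquad(1-\rho^0)\pi^0=0,
\end{equation}
with $u^0$ constant in the case $\rho^0\equiv1$. We call such data \emph{admissible}.
\item For admissible data, the entropy duality solution is unique on short time intervals if and only if \eqref{H} holds. It is then global and unique on every time interval.
\item Under \eqref{H} this solution is a limit of regular solutions of \eqref{AR}. For smooth compact perturbations of a constant free state, the optimal rate of convergence of the cumulative mass is $\log\gamma/\gamma$.
\end{enumerate}
\end{theorem}

The proof has four parts.
\begin{itemize}
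\item \textbf{Mass coordinates.} The density is encoded by a convex function $\Phi(t,\cdot)$ of the mass variable. The primitive of $m$ becomes a function $A$ which does not depend on time, and $\partial_t\Phi=A-\pi$.
\item \textbf{Existence.} We take for $\Phi(t)$ the convex envelope of $\Phi_0+tA$, modified on unbounded congested zones. This is the formula of \cite{NS,PW} in integrated form. Here the mass may be infinite and $A$ may be discontinuous, so that its values at single points matter.
\item \textbf{Uniqueness and convergence.} A comparison argument, of the kind used for Hamilton-Jacobi equations, shows that every entropy duality solution is given by this envelope. It does not use a one-sided Lipschitz bound, so it also identifies the limits of \eqref{AR}.
\item \textbf{Rate.} We correct the limit solution so that it nearly solves \eqref{AR}. The corrector is monotone in time, which avoids the usual loss of a square root.
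\end{itemize}

\subsection{Duality solutions}
Duality solutions of $\partial_t\mu+\partial_x(u\mu)=0$ are defined in \cite{BJ} by testing against reversible solutions of the adjoint equation. We need only their description by the flow, which is due to \cite{Fi,PR,BJ}; see also \cite[Remark 1.5 and Proposition 4.1]{CMPZ}.

\begin{proposition}\label{prop:BJ}
Let $u\in L^\infty((s,T)\times\R)$ satisfy $\partial_xu\le\alpha\in L^1(s,T)$. For every $x$ there is a unique Lipschitz curve $t\mapsto\chi(t,s,x)$ with $\chi(s,s,x)=x$ and
\[
u(t,\chi+)\le\partial_t\chi\le u(t,\chi-)\quad\text{for a.e. }t.
\]
The maps $\chi(t,s,\cdot)$ are continuous, nondecreasing and onto. A weakly continuous family of measures $\mu(t)$ is a duality solution on $[s,T]$ if and only if $\mu(t)=\chi(t,s,\cdot)_\#\mu(s)$. A weakly continuous, bounded distributional solution is a duality solution.
\end{proposition}

\begin{definition}\label{def:sol}
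A triple
\[
(\rho,m,\pi)\in C([0,T];L^\infty_{w^\star}(\R))\times C([0,T];\cM_{loc,w}(\R))\times L^\infty(0,T;BV_{loc}(\R))
\]
with $(\rho,m)(0)=(\rho^0,m^0)$ is a \emph{duality solution} of \eqref{HC} if there are $u\in L^\infty((0,T)\times\R)$ and $\alpha\in L^1_{loc}((0,T])$ with $\partial_xu\le\alpha$ such that:
\begin{enumerate}[label=(\roman*)]
\item $0\le\rho\le1$, and $\partial_t\rho+\partial_x(\rho u)=0$ in distributions;
\item $m$ is a duality solution of $\partial_tm+\partial_x(mu)=0$ on $[s,T]$ for every $s>0$;
\item $\pi\ge0$ and $(1-\rho)\pi=0$ a.e.;
\item $m=\rho u+\partial_x\pi$ as measures.
\end{enumerate}
It is an \emph{entropy duality solution} if in addition
\begin{enumerate}[label=(\roman*),start=5]
\item $|m(t)|\rightharpoonup|m^0|$ as $t\to0$.
\end{enumerate}
\end{definition}

Definition 1.7 of \cite{CMPZ} is the case $\alpha\in L^1(0,T)$. In that case $|m(t)|\le\chi(t,0,\cdot)_\#|m^0|$, and (v) follows by lower semicontinuity. So every duality solution in the sense of \cite{CMPZ} is an entropy duality solution.

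Section \ref{sec:final} shows that $\alpha=1/t$ must be allowed, and that (v) is then needed for uniqueness. Condition (v) plays the role of the initial energy condition of Huang and Wang \cite{HW} for pressureless gases. As in \cite{CMPZ}, no initial value is imposed on $\pi$. Uniqueness refers to the triple $(\rho,m,\pi)$, which also determines $\rho u$.

\subsection{Main results}
Unless stated otherwise, we use the \emph{canonical representative} $\pi^0(x)=\min\{\pi^0(x-),\pi^0(x+)\}$. The set $\{\pi^0>0\}$ is then open.

\begin{theorem}[Existence]\label{thm:ex}
Let $0\le\rho^0\le1$ and $m^0\in\cM_{loc}(\R)$.
\begin{enumerate}[label=(\alph*)]
\item If a duality solution exists for some $T>0$, then the data are admissible.
\item Let the data be admissible and $K=\|u^0\|_{L^\infty}$. Assume that $2KT<z_+-z_-$, or that $\rho^0u^0\in L^1(\R)$, or that $\rho^0\equiv1$. Then there is an entropy duality solution on $[0,T]$ with $|u|\le K$ and $\partial_xu\le1/t$.
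\item If moreover $\partial_xu^0\le1/\tau$ on $\R$ for some $\tau>0$, and $\partial_xu^0\le0$ on $\{\pi^0>0\}$, then one can take $\partial_xu\le1/(t+\tau)$. This gives a solution in the sense of \cite{CMPZ}.
\end{enumerate}
\end{theorem}

In the next statement, $\Phi_0$ and $A$ are the functions built from the data in Section \ref{sec:mass}, and $*$ is the Legendre transform.

\begin{theorem}[Uniqueness]\label{thm:un}
Let the data be admissible and $2KT<z_+-z_-$, where $K=\|u^0\|_{L^\infty}$.
\begin{enumerate}[label=(\alph*)]
\item If \eqref{H} holds, there is exactly one entropy duality solution on $[0,T]$. With $\Phi(t)=(\Phi_0+tA)^{**}$ and $M(t)=\partial_x\big(\Phi(t)+\frac{y^2}2\big)^*$, it is
\begin{equation}\label{formula}
\rho=\partial_xM,\qquad m=\partial_x\big(A(M)\big),\qquad\pi=(A-\partial_t\Phi)(M).
\end{equation}
\item If \eqref{H} fails, there is a continuum of entropy duality solutions on $[0,T]$, with different momenta $\rho u$. Under the hypotheses of Theorem \ref{thm:ex}(c), there is a continuum with $\partial_xu\le1/(t+\tau)$.
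\end{enumerate}
\end{theorem}

The case $\rho^0\equiv1$ is not covered by this statement. There \eqref{H} fails, and so does uniqueness, because a positive constant can be added to $\pi$.

We now turn to \eqref{AR}. Let $\rho^0>0$, and let $\rho^0-\bar\rho$, $1/\rho^0-1/\bar\rho$ and $u^0$ belong to $H^3(\R)$ for some $\bar\rho\in(0,1]$. By \cite[Theorem 1.10]{CMPZ}, which builds on \cite{BH}, there is a global \emph{regular solution}: for every $T$, we have $\rho-\bar\rho,\,u\in C([0,T];H^3)$ and $\inf_{[0,T]\times\R}\rho>0$. By \cite[Lemmas 3.1 and 3.4]{CMPZ},
\begin{equation}\label{maxp}
\|u(t)\|_{L^\infty}\le\|u^0\|_{L^\infty},\qquad\|\rho u(t)\|_{L^1}\le\|\rho^0u^0\|_{L^1}.
\end{equation}

\begin{theorem}[Convergence]\label{thm:cv}
Let $T>0$ and $\gamma_n\to\infty$. Let $(\rho_n,u_n)$ be regular solutions of \eqref{AR}, and put $\pi_n=\frac{\gamma_n}{\gamma_n+1}\rho_n^{\gamma_n+1}$. Assume that
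\begin{equation}\label{data}
|u_n^0|\le K,\qquad(\pi_n^0)\text{ is bounded in }BV_{loc},\qquad(\rho_n^0,\rho_n^0u_n^0,\pi_n^0)\to(\rho^0,\rho^0u^0,\pi^0)\text{ in }\mathcal D'.
\end{equation}
Assume also that either \eqref{H} holds or $(\rho_n^0u_n^0)$ is bounded in $L^1(\R)$.
\begin{enumerate}[label=(\alph*)]
\item Along a subsequence, $(\rho_n,\rho_nw_n)\to(\rho,m)$ in $C([0,T];\cM_{loc,w})$, and $(\rho_nu_n,\pi_n)\to(\rho u,\pi)$ weakly-$\star$ in $L^\infty_{loc}$. The limit is a duality solution with data $(\rho^0,\rho^0u^0+\partial_x\pi^0)$, with $|u|\le K$ and $\partial_xu\le1/t$.
\item Suppose in addition that
\begin{equation}\label{NC}
\liminf_n\pi_n^0(x_n)\ge\min\{\pi^0(x-),\pi^0(x+)\}\quad\text{whenever }x_n\to x .
\end{equation}
Then the limit is an entropy duality solution. Under \eqref{H} the whole sequence converges to \eqref{formula}.
\item Every admissible datum is the limit of a sequence of regular data satisfying \eqref{data} and \eqref{NC}.
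\end{enumerate}
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem 1.12]{CMPZ} imply those of part (a), along a subsequence, even after \eqref{prepared} is deleted. Condition \eqref{NC} says that $\pi_n^0$ has no thin crack which disappears in the limit. It holds if $\pi^0=0$, or if $\pi_n^0$ converges locally uniformly. It cannot be dropped from (b); see Section \ref{sec:final}.
\end{remark}

\begin{theorem}[Optimal rate]\label{thm:rate}
Let $\bar\rho\in(0,1)$ and $R,T,\Lambda>0$. There are $C$ and $\gamma_0$, depending only on these four numbers, with the following property. Let $\rho^0,w^0$ be smooth, with
\[
0<\rho^0\le1,\qquad(\rho^0,w^0)=(\bar\rho,0)\ \text{ for }|x|\ge R,\qquad\|\rho^0w^0\|_{L^1}\le\Lambda .
\]
Let $\rho_\gamma$ be the density of the regular solution of \eqref{AR} with data $(\rho^0,w^0)$. Let $\rho$ be the density of the entropy duality solution with data $(\rho^0,\rho^0w^0)$. Then for $\gamma\ge\gamma_0$,
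\[
d_\gamma:=\sup_{t\le T}\,\sup_{a<b}\Big|\int_a^b(\rho_\gamma-\rho)(t,x)\,dx\Big|\le C\,\frac{\log\gamma}\gamma .
\]
If $w^0=0$ and $\rho^0=1$ on $[-1,1]$, then $\liminf_{\gamma\to\infty}\gamma\, d_\gamma/\log\gamma\ge2$.
\end{theorem}

\begin{remark}
The constant depends neither on $\inf\rho^0$ nor on $\|w^0\|_{L^\infty}$, so the estimate stays uniform when $m^0$ concentrates. We know of no earlier rate for this limit. For the related stiff limit of the porous medium equation with drift, in any dimension, the rate $\gamma^{-1/2}$ is proved in $\dot H^{-1}$ and in the Wasserstein distance \cite{DDP,DMS,CGS}. Sharp rates for its stationary states are found in \cite{PS}. The monotonicity argument in our proof is a one-dimensional form of the contraction arguments used in that literature.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:mass} sets up the mass coordinates and proves the comparison lemma. Solutions are constructed in Section \ref{sec:ex}. Section \ref{sec:un} proves that admissibility is necessary and settles uniqueness. Theorems \ref{thm:cv} and \ref{thm:rate} are proved in Section \ref{sec:limit}. Section \ref{sec:final} collects examples and the questions that remain.

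\section{Mass coordinates}\label{sec:mass}
If $\rho^0\equiv0$, then a duality solution has $\rho=\pi=m=0$, and the data are admissible exactly when $m^0=0$. In Sections \ref{sec:mass}--\ref{sec:un} we assume $\rho^0\not\equiv0$. We set
\[
M^0(x)=\int_0^x\rho^0,\qquad N^0(x)=\int_0^xM^0,\qquad J=\text{the interior of }M^0(\R).
\]

\subsection{The initial data}
Let $N$ be a convex function with $0\le\rho:=N''\le1$, such that the range of $M:=N'$ has interior $J$. We associate with it
\begin{equation}\label{dict}
\Psi=N^*,\qquad\Phi(y)=\Psi(y)-\tfrac12y^2,\qquad X(y)=\Psi'(y+)\quad(y\in J).
\end{equation}
By convex duality, $\Phi$ is convex and lower semicontinuous (l.s.c.), finite on $J$ and $+\infty$ outside $\bar J$. Every such $\Phi$ comes from exactly one $N$. Moreover,
\begin{equation}\label{dict2}
\partial\Psi(y)=M^{-1}(y),\qquad\rho=X_\#(dy|_J),\qquad\Phi'(y_2+)-\Phi'(y_1+)=\int_{X(y_1)}^{X(y_2)}(1-\rho)\,dx .
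\end{equation}
For $N=N^0$ we write $\Psi_0,\Phi_0,X^0$. The subgradients of $\Phi_0$ are the numbers $x-M^0(x)$, which fill an interval with ends $z_\pm$. Under \eqref{H}, $\Phi_0$ is therefore superlinear, and its slopes are unbounded near each end of $J$ that does not belong to $M^0(\R)$.

Now assume \eqref{adm}, with $|u^0|\le K$. By a \emph{representative} of $\pi^0$ we mean a nonnegative l.s.c.\ function of locally bounded pointwise variation which equals $\pi^0$ a.e. The canonical representative is the largest one. Fix any representative. The set $\{\pi^0>0\}$ is open, and $M^0$ is a translation on each of its components. We may thus define $U,A,W^0$ by
\begin{equation}\label{defA}
U(M^0(x))=\int_0^x\rho^0u^0,\qquad A(M^0(x))=W^0(x):=\int_0^x\rho^0u^0+\pi^0(x).
\end{equation}
We extend $U$ to $\R$ continuously, by constants, and put $A=U$ outside $M^0(\R)$. Then $U$ is $K$-Lipschitz, $A$ is l.s.c., and $A\ge U$. The set $\{A>U\}$ is an open subset of $J$ on which $\Phi_0$ is locally affine.

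\subsection{A comparison lemma}
\begin{definition}
A \emph{mass flow} with speed $K$ is a pair of functions $(M,g)$ on $[0,T]\times\R$, with $M$ Lipschitz and $g$ bounded on bounded sets, such that
\[
M(0,\cdot)=M^0,\qquad\rho:=\partial_xM\in[0,1],\qquad\partial_xg=-\partial_tM,\qquad|\partial_xg|\le K\rho .
\]
\end{definition}
Since $|\partial_tM|\le K\partial_xM$, a mass flow satisfies
\begin{equation}\label{speed}
M(s,x-K|t-s|)\le M(t,x)\le M(s,x+K|t-s|),
\end{equation}
and so $M(t,\R)=M^0(\R)$. For a.e.\ $t$ we can write $g(t,x)=G(t,M(t,x))$, where $G(t,\cdot)$ is $K$-Lipschitz on $\bar J$ and $|G(t,y)|\le C+K|y|$. The function $N=N^0-\int_0^tg\,ds$ satisfies $\partial_xN=M$, and it defines $\Psi(t),\Phi(t),X(t)$ through \eqref{dict}. Because $g$ and $G$ are uniformly Lipschitz in space, almost every $t$ is a Lebesgue point of $g(\cdot,x)$ and $G(\cdot,y)$ for all $x$ and $y$ at once.

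\begin{lemma}\label{lem:leg}
A mass flow satisfies $\Phi(t,y)=\Phi_0(y)+\int_0^tG(s,y)\,ds$ for $y\in\bar J$.
\end{lemma}
\begin{proof}
For $y\in J$, the supremum $\Psi(t,y)=\sup_x(xy-N(t,x))$ is attained at $X(t,y)$, which is bounded in $t$. So $\Psi(\cdot,y)$ is Lipschitz. The function $s\mapsto\Psi(s,y)+N(s,X(t,y))$ has a minimum at $s=t$. Hence $\partial_t\Psi(t,y)=g(t,X(t,y))=G(t,y)$ for a.e.\ $t$. The identity extends to $\bar J$, because an l.s.c.\ convex function is continuous on $\bar J$ with values in $(-\infty,+\infty]$.
\end{proof}

\begin{lemma}[Comparison]\label{lem:comp}
Let $(M,g)$ be a mass flow with $g\ge A(M)$ a.e.\ on $\{\rho<1\}$. Let $t_0\in(0,T]$, and let $\ell\le\Phi_0+t_0A$ be affine. Assume either that \eqref{H} holds, or that $g$ is bounded and $z_-<\ell'<z_+$. Then $\Phi(t_0)\ge\ell$.
\end{lemma}
\begin{proof}
Let $S_t$ be the set $\bar J$ minus those points of $J$ near which $\Phi(t)$ is affine. We first claim that, for a.e.\ $t$,
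\begin{equation}\label{onS}
G(t,y)\ge A(y)\quad\text{for all }y\in S_t .
\end{equation}
If $V$ is a neighbourhood of $y\in S_t$, the set of $x$ with $\rho(t,x)<1$ and $M(t,x)\in V$ has positive measure. For $y\in J$ this follows from \eqref{dict2}. At a finite end of $J$ it holds because $\rho(t)$ is integrable on the corresponding half-line. So $y$ is a limit of points at which $G(t,\cdot)\ge A$. As $G(t,\cdot)$ is continuous and $A$ is l.s.c., \eqref{onS} follows.

Put $h(s,y)=G(s,y)+(\Phi_0(y)-\ell(y))/t_0$, and for $0<t\le t_0$ let
\[
F(t,y)=\int_0^th(s,y)\,ds,\qquad\mu(t)=\min_{\bar J}F(t,\cdot).
\]
By Lemma \ref{lem:leg}, $F(t)=\Phi(t)-(1-\frac t{t_0})\Phi_0-\frac t{t_0}\ell$ wherever $\Phi_0$ is finite. Under either assumption, $h(s,y)\to+\infty$ as $|y|\to\infty$, uniformly in $s$. Comparing with a fixed point of $J$, we see that the minimum is attained and that all minimisers lie in a bounded set, independent of $t$, on which $h$ is bounded. Thus $\mu$ is Lipschitz and $\mu(0+)=0$.

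Let $y_t$ be the smallest minimiser. If $y_t\notin S_t$, then $F(t,\cdot)$ is concave near the interior minimum point $y_t$, hence constant near it. This contradicts the choice of $y_t$, so $y_t\in S_t$. The function $s\mapsto F(s,y_t)-\mu(s)$ has a minimum at $s=t$. Therefore, for a.e.\ $t$,
\[
\mu'(t)=h(t,y_t)\ge A(y_t)+\frac{\Phi_0(y_t)-\ell(y_t)}{t_0}\ge0 .
\]
Hence $\mu(t_0)\ge0$, which is the assertion.
\end{proof}

\section{Existence of duality solutions}\label{sec:ex}
In this section $A$ is given by \eqref{defA}, for an arbitrary representative of $\pi^0$.

\subsection{Convex envelopes}
Let $f$ be l.s.c., finite on $J$ and $+\infty$ outside $\bar J$. Let $I$ be a closed interval which is unbounded on each side on which $J$ is bounded. If $f$ has affine minorants with slope in $I$, we denote their supremum by $\cC_If$. We write $\cC f=\cC_\R f=f^{**}$. The following facts are classical.

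\begin{lemma}\label{lem:env}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\cC_If=f$ outside $J$. The function $\cC_If$ is affine near $y\in J$ if $\cC_If(y)<f(y)$, and also if $f$ is concave near $y$.
\item On $J$, the right derivative of $\cC_If$ is the projection onto $I$ of the right derivative of $\cC f$.
\item Let $f$ be continuous on $\bar J$ with values in $(-\infty,+\infty]$, let $h$ be $\kappa$-Lipschitz, and let $f+h$ have an affine minorant. Then $\cC(f+h)-\cC f$ is $\kappa$-Lipschitz on $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $y$ is a finite end of $J$ or lies beyond it, and $r<f(y)$, then a steep enough line through $(y,r)$ lies below $f$. This gives the first claim. Next, $\cC_If$ is the largest convex l.s.c.\ minorant of $f$ with slopes in $I$. In both cases of the second claim, replacing $\cC_If$ by its chord over a short interval around $y$ gives another such minorant. So $\cC_If$ equals this chord.

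(b) We have $\cC_If(y)=\sup_{z\in I}(zy-f^*(z))$. The expression in brackets is concave in $z$, and its maximisers over $\R$ form the set $\partial(\cC f)(y)$. Its maximisers over $I$ include the projections of these points.

(c) The convex envelopes of the restrictions of $f$ to compact intervals exhausting $J$ decrease to $\cC f$ on $J$, and likewise for $f+h$. So we may work on a compact interval. After adding linear functions and using symmetry, it suffices to show that $\cC(f+h)-\cC f$ is nondecreasing when $h$ is strictly increasing. Let $z=(\cC f)'(y+)$. The function $f-z\,\mathrm{id}$ has a minimiser $y_1\le y$. Every minimiser of $f+h-z\,\mathrm{id}$ is at most $y_1$. Hence $(\cC(f+h))'(y+)\ge z$.
\end{proof}

\subsection{Lagrangian solutions}
\begin{definition}
A family $\Phi(t)$, $0\le t\le T$, of convex l.s.c.\ functions, infinite outside $\bar J$, is a \emph{Lagrangian solution} with speed $K$ if:
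\begin{enumerate}[label=(L\arabic*)]
\item $\Phi(t)=\Phi_0+\int_0^tG(s)\,ds$ on $\bar J$, where $G$ is $K$-Lipschitz in $y$ and bounded on bounded sets;
\item $\Phi(t,y)$ is concave in $t$, and $\Phi(t)\le\Phi_0+tA$;
\item if $\Phi(t,y)<\Phi_0(y)+tA(y)$, then $y\in J$ and $\Phi(t)$ is affine near $y$.
\end{enumerate}
We call $y$ a \emph{contact point} at time $t$ if $\Phi(t,y)=\Phi_0(y)+tA(y)$.
\end{definition}
We take for $G$ the left derivative in time. By (L2), $G$ is nonincreasing in $t$ and $G\le A$ on $M^0(\R)$. If $y\in M^0(\R)$ is a contact point at time $t$, then it is one at all earlier times, and $G(t,y)=A(y)$.

The construction uses a $K$-Lipschitz function $B$ such that
\begin{equation}\label{B}
U\le B\le A,\qquad B\text{ is locally concave on the open set }\{B<A\}.
\end{equation}
One such function is $B(y)=\inf_{y'}\{A(y')+K|y-y'|\}$. Indeed, if $B(y_0)<A(y_0)$, then by lower semicontinuity the points $y'$ near $y_0$ do not contribute to the infimum for $y$ near $y_0$. So near $y_0$ the function $B$ is an infimum of affine functions. Under the hypotheses of Theorem \ref{thm:ex}(c) we take $B=U$ instead.

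\begin{proposition}\label{prop:constr}
Let $I_t=\R$, or let $I_t=(-\infty,z_++ct]$ with $z_+<\infty$ and $c<-K$. Assume that for some $T'>T$ the function $\Phi_0+T'U$ has an affine minorant with slope in $I_{T'}$. Then
\[
\Phi(t)=\cC_{I_t}(\Phi_0+tB)
\]
is a Lagrangian solution on $[0,T]$, with speed $K$ in the first case and $|c|$ in the second.
\end{proposition}
\begin{proof}
We have $\Phi(0)=\Phi_0$. A convex combination of competing affine functions at two times competes at the corresponding intermediate time. So $\Phi$ is finite on $[0,T']\times J$ and concave in $t$. Together with $\Phi(t)\le\Phi_0+tB$, this gives (L2) and shows that $\Phi(\cdot,y)$ is Lipschitz on $[0,T]$. By Lemma \ref{lem:env}(b) and (c), $\Phi(t)-\Phi(s)$ is Lipschitz on $J$ with constant $K|t-s|$, respectively $|c||t-s|$. This gives (L1).

If $y$ is not a contact point, then either $\Phi(t,y)<\Phi_0(y)+tB(y)$ or $B(y)<A(y)$. In the latter case $y\in\{A>U\}$, and $\Phi_0+tB$ is concave near $y$. In both cases (L3) follows from Lemma \ref{lem:env}(a).
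\end{proof}

\begin{lemma}[Oleinik inequality]\label{lem:ol}
Let $\Phi$ be a Lagrangian solution, and let $\Psi(t),X(t)$ be related to $\Phi(t)$ by \eqref{dict}. Let $\tau=0$, or let $\tau>0$ and assume that $\Psi_0-\tau U$ is convex and $\Phi(t)\le\Phi_0+tU$ for all $t$. Then for $y_1<y_2$ in $J$, the function
\[
t\longmapsto\frac{X(t,y_2)-X(t,y_1)}{t+\tau}
\]
is nonincreasing on $(0,T]$.
\end{lemma}
\begin{proof}
Fix $0<s<t$. We must show that $D=\frac{\Psi(s)}{s+\tau}-\frac{\Psi(t)}{t+\tau}$ is convex on $J$. Near a point which is not a contact point at time $t$, we have $\Psi(t)''=1\le\Psi(s)''$, so $D$ is convex there. Concavity in time gives $\Psi(s)\ge(1-\frac st)\Psi_0+\frac st\Psi(t)$. Therefore, on all of $J$,
\[
D\ge\frac{t-s}{t(s+\tau)}\Big(\Psi_0-\frac\tau{t+\tau}\Psi(t)\Big)\ge\frac{t-s}{(s+\tau)(t+\tau)}\,(\Psi_0-\tau U),
\]
with equality at the contact points. The right-hand side is convex.

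So the continuous function $D$ has a local supporting line from below at every point of $J$. Such a function is convex. Otherwise $D$ minus one of its chords would have a positive maximum, and the leftmost maximum point would also be a local minimum point, which is impossible.
\end{proof}

\subsection{Return to Eulerian variables}
\begin{proposition}\label{prop:eul}
Let $\Phi$ be a Lagrangian solution with speed $K$, and let $\tau$ be as in Lemma \ref{lem:ol}. Put $M(t)=\partial_x\Psi(t)^*$. Then \eqref{formula} is a duality solution with data $(\rho^0,m^0)$, with $|u|\le K$ and $\partial_xu\le1/(t+\tau)$. If the representative of $\pi^0$ is the canonical one, it is an entropy duality solution.
\end{proposition}
\begin{proof}
\emph{The velocity.} By (L1), each curve $X(\cdot,y)$ is $K$-Lipschitz, so \eqref{speed} holds. For a.e.\ $t$, the derivative $\dot X(t,y)$ exists for all $y\in J\cap\mathbb Q$. By Lemma \ref{lem:ol}, $\dot X(t,y)-X(t,y)/(t+\tau)$ is nonincreasing on this set. Define
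\[
u(t,x)=\min\Big\{K,\ \inf\Big\{\dot X(t,y)+\frac{x-X(t,y)}{t+\tau}\ :\ y\in J\cap\mathbb Q,\ X(t,y)\le x\Big\}\Big\}.
\]
Then $|u|\le K$, the function $u(t,x)-x/(t+\tau)$ is nonincreasing in $x$, and $u(t,X(t,y))=\dot X(t,y)$ for rational $y$. These curves are therefore trajectories of the flow $\chi$ of Proposition \ref{prop:BJ}. By right continuity in $y$, we get $X(t,y)=\chi(t,s,X(s,y))$ for all $y\in J$ and $0<s\le t$. Since $\chi$ is monotone,
\begin{equation}\label{Mtr}
M(t,\chi(t,s,x))=M(s,x)\quad\text{for all }x .
\end{equation}
The map $X(t,\cdot)$ is injective and $u(t,\cdot)$ has countably many jumps, so $\partial_tX=u(t,X)$ a.e. As $\rho(t)=X(t)_\#dy$, this proves (i) and the weak continuity of $\rho$.

\emph{The momentum.} Let $W=A(M)$. By \eqref{speed}, the pointwise variation of $W(t,\cdot)$ on $[a,b]$ is at most that of $W^0$ on $[a-Kt,b+Kt]$. By \eqref{Mtr}, $W(t,\chi(t,s,x))=W(s,x)$. All points outside a countable set are continuity points of $W(t)$ and have a single preimage under $\chi(t,s,\cdot)$, which is a continuity point of $W(s)$. Evaluating on intervals with such endpoints gives $m(t)=\chi(t,s,\cdot)_\#m(s)$. This proves (ii) and weak continuity for $t>0$.

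As $t\to0$, we have $W(t,x)\to W^0(x)$ if $A$ is continuous at $M^0(x)$. By \eqref{speed}, the same is true if $M^0$ is constant near $x$. These two cases cover all but countably many $x$, so $m(t)\rightharpoonup m^0$. For the canonical representative, the pointwise variation of $W^0$ on $[a,b]$ is at most $|m^0|([a,b])$. Hence $\limsup_{t\to0}|m(t)|([a,b])\le|m^0|([a,b])$, and (v) follows by lower semicontinuity.

\emph{The potential.} The function $\pi=(A-G)(M)$ is nonnegative and lies in $L^\infty(0,T;BV_{loc})$. If $\pi(t,x)>0$, then $M(t,x)$ is not a contact point. By (L3) and \eqref{dict2}, $\rho(t)=1$ near $x$, which proves (iii). Finally $\partial_yG=\partial_tX=u(t,X)$, so $\partial_x(G(t,M))=\rho u$. This is (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}(b) and (c)]
We apply Propositions \ref{prop:constr} and \ref{prop:eul} with $I_t=\R$ and the canonical representative. It remains to find the affine minorant. If $z_-+KT'<\zeta<z_+-KT'$, then $\Phi_0(y)\ge\zeta y+KT'|y|-C$, and so
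\begin{equation}\label{minor}
\Phi_0+T'U\ \text{ has an affine minorant with slope }\zeta .
\end{equation}
This covers the case $2KT<z_+-z_-$. If $\rho^0u^0\in L^1$, then $U$ is bounded. If $\rho^0\equiv1$, then $U$ is linear. In these two cases any $T'$ will do.

In (c) we have $B=U$, so $\Phi(t)\le\Phi_0+tU$. The derivative of $\Psi_0-\tau U$ is $(\mathrm{id}-\tau u^0)\circ X^0$, which is nondecreasing. So Lemma \ref{lem:ol} applies with this $\tau$.
\end{proof}

\section{Necessity of the conditions and uniqueness}\label{sec:un}
\subsection{Duality solutions in mass coordinates}
Let $(\rho,m,\pi)$ be any duality solution, with velocity $u$ and flow $\chi$. Let $W^0$ be a primitive of $m^0$. Define $M$ by $\partial_xM=\rho$, $\partial_tM=-\rho u$ and $M(0,\cdot)=M^0$. Then \eqref{speed} holds with the constant $\|u\|_{L^\infty}$. Fix $\varphi\in C_c(J)$ with $\int\varphi=1$. Let $W(t,\cdot)$ be the primitive of $m(t)$ normalised by
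\begin{equation}\label{norm}
\int W(t)\,\rho(t)\,\varphi(M(t))\,dx=\int W^0\rho^0\varphi(M^0)\,dx .
\end{equation}
The measures $m(t)$ are weakly continuous, hence locally bounded uniformly in $t$. It follows that $W$ is bounded on bounded sets and belongs to $C([0,T];L^1_{loc})$.

\begin{lemma}\label{lem:lag}
The pair $(M,g)$, with $g=W-\pi$, is a mass flow. For $0<s\le t$ the identity \eqref{Mtr} holds. Every $x$ outside a countable set has a single preimage $x'$ under $\chi(t,s,\cdot)$, which is a continuity point of $W(s)$, and $W(t,x)=W(s,x')$. For every $t$,
\begin{equation}\label{WA}
W(t,X(t,y))=W^0(X^0(y))\quad\text{for a.e. }y\in J .
\end{equation}
In particular, for a.e.\ $t$ we have $G(t,y)\le W^0(X^0(y))$ for a.e.\ $y$.
\end{lemma}
\begin{proof}
The first claim follows from (iv). By Proposition \ref{prop:BJ}, $\rho(t)=\chi(t,s,\cdot)_\#\rho(s)$. Since $\rho(t)$ has no atoms, $M(t,\chi(t,s,x))-M(s,x)$ is a function $c(t)$ of $t$ alone. Consider the null set of points where $M$ is not differentiable, or $\partial_tM+u\partial_xM\ne0$, or $u(t,\cdot)$ jumps. Because $\rho\le1$, the trajectory from $\rho(s)$-a.e.\ point spends zero time in this set. Along such a trajectory we find $c'=0$, which proves \eqref{Mtr}.

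All but countably many $x$ have a single preimage $x'$ which is not an atom of $m(s)$. For these points, $W(t,x)-W(s,x')$ is independent of $x$, because $m(t)=\chi_\#m(s)$. So $W(t,X(t,y))-W(s,X(s,y))$ is a.e.\ equal to a constant, and this constant vanishes by \eqref{norm}.

For $\psi\in C_c(J)$, the integral
\[
\int W(t,X(t,y))\psi(y)\,dy=\int W\rho\,\psi(M)\,dx
\]
is therefore constant on $(0,T]$. It is continuous at $t=0$, which gives \eqref{WA}. The last claim follows from $\pi\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}(a)]
Choose times $t_k\to0$, outside a null set, along which $g(t_k)$ converges locally uniformly to some $g^0$. Then $|\partial_xg^0|\le\|u\|_{L^\infty}\rho^0$, so $\partial_xg^0=\rho^0u^0$ with $u^0$ bounded. Moreover $\pi(t_k)\to\pi^0:=W^0-g^0$ in $L^1_{loc}$, while $\rho(t_k)\rightharpoonup\rho^0$ weakly-$\star$. Hence $\pi^0\ge0$ and $(1-\rho^0)\pi^0=0$, which is \eqref{adm}.

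If $\rho^0\equiv1$, then $\Phi_0=0$ and $X^0(y)=y$. Lemmas \ref{lem:leg} and \ref{lem:lag} give $\Phi(T)\le TW^0$ a.e. Since $\Phi(T)$ is convex, $W^0$ has an affine minorant $cx+b$. We can then take $u^0=c$ and $\pi^0=W^0-cx-b$.
\end{proof}

\subsection{Uniqueness}
\begin{proof}[Proof of Theorem \ref{thm:un}(a)]
Let $W^0$ and $A$ be given by \eqref{defA} with the canonical representative. Let $\bar\Phi=\cC(\Phi_0+tB)$ be the Lagrangian solution of Proposition \ref{prop:constr}. Take any entropy duality solution, and let $\Phi$ be the function associated with its mass flow. We show that $\Phi=\bar\Phi$.

\emph{Step 1: $W\ge A(M)$ a.e.} Fix $t>0$, and times $s_k\to0$ such that $W(s_k)\to W^0$ a.e. By Lemma \ref{lem:lag}, for all but countably many $x$ there are continuity points $x_k$ of $W(s_k)$ with
\[
W(s_k,x_k)=W(t,x),\qquad M(s_k,x_k)=M(t,x).
\]
Along a subsequence $x_k\to\xi$, and $M^0(\xi)=M(t,x)$. For a.e.\ $a<\xi<b$ and large $k$,
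\[
W(s_k,a)+W(s_k,b)-2W(t,x)\le|m(s_k)|([a,b]).
\]
Let $k\to\infty$, using (v), and then let $a,b\to\xi$. We obtain
\[
W^0(\xi-)+W^0(\xi+)-2W(t,x)\le|W^0(\xi+)-W^0(\xi-)| .
\]
This says that $W(t,x)\ge\min\{W^0(\xi-),W^0(\xi+)\}=A(M(t,x))$.

\emph{Step 2: the lower bound.} On $\{\rho<1\}$ we have $\pi=0$, so $g=W\ge A(M)$ there. Lemma \ref{lem:comp} gives
\begin{equation}\label{lower}
\Phi(t)\ge\cC(\Phi_0+tA)\ge\bar\Phi(t).
\end{equation}

\emph{Step 3: the upper bound at contact points.} Let $y\in M^0(\R)$ be a contact point of $\bar\Phi$ at a time $t_0>0$. We claim that $\Phi(t_0,y)\le\Phi_0(y)+t_0A(y)$. Put $E_t=\{x:M(t,x)=y\}=\partial\Psi(t,y)$.

Suppose first that $E_0$ is a single point. Then $A(y)$ is one of the one-sided limits of $A$ at $y$. By Lemma \ref{lem:lag} and the continuity of $G(t,\cdot)$, we get $G(t,y)\le A(y)$ for a.e.\ $t$, and the claim follows.

Suppose now that $E_0$ has interior points. Let $\mathcal T$ be the set of $t\in[0,T]$ for which $E_t$ has interior points. It is relatively open by \eqref{speed}. It is an interval containing $0$, since $E_t=\chi(t,s,E_s)$. On $E_t$ we have $\rho=0$, so $W(t)=G(t,y)$ a.e.\ on $E_t$ for a.e.\ $t\in\mathcal T$. By Lemma \ref{lem:lag} this value does not depend on $t$. Letting $t\to0$ shows that it equals $A(y)$. Thus
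\[
\Phi(t,y)=\Phi_0(y)+tA(y)\quad\text{for }t\le t_1:=\sup\mathcal T .
\]
If $t_1<t_0$, then $t_1\notin\mathcal T$. On the other hand, \eqref{lower} and (L2) give
\[
\Phi(t_1)\ge\Big(1-\frac{t_1}{t_0}\Big)\Phi_0+\frac{t_1}{t_0}\bar\Phi(t_0),
\]
with equality at $y$. So $E_{t_1}$ contains a translate of $(1-t_1/t_0)E_0$, a contradiction. Hence $t_1\ge t_0$, and the claim holds.

\emph{Step 4: conclusion.} The points which are not contact points of $\bar\Phi$ at time $t_0$ form an open subset of $J$, and $\bar\Phi(t_0)$ is affine on each component. The slopes of $\bar\Phi(t_0)$ differ from those of $\Phi_0$ by at most $Kt_0$. By \eqref{H}, they are unbounded near each end of $J$ that is not in $M^0(\R)$. So both ends of each component are contact points in $M^0(\R)$. By Step 3 and convexity, $\Phi(t_0)\le\bar\Phi(t_0)$. Equality therefore holds throughout \eqref{lower}.

This determines $M$ and $G$, hence $\rho$ and $\rho u=\partial_x(G(t,M))$. By \eqref{WA}, $\pi=(A-G)(M)$ a.e.\ on $\{\rho>0\}$, and $\pi=0$ elsewhere. So $\pi$ is determined, and so is $m$, by (iv) and weak continuity. The solution is thus the one given by Proposition \ref{prop:eul}.
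\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:un}(b)]
By reflection we may assume $z_+<\infty$, so that $J$ is unbounded above. Take any $c<-K$ with $(K-c)T<z_+-z_-$; these $c$ form an interval. By \eqref{minor}, Proposition \ref{prop:constr} applies with $I_t=(-\infty,z_++ct]$. Proposition \ref{prop:eul} then gives an entropy duality solution. It satisfies $\partial_xu\le1/(t+\tau)$ under the hypotheses of Theorem \ref{thm:ex}(c).

As $y\to\infty$, the slope of $\cC(\Phi_0+tB)$ has a limit which is at least $z_+-Kt>z_++ct$. By Lemma \ref{lem:env}(b), $X(t,y)=y+z_++ct$ for large $y$, locally uniformly in $t>0$. So $\rho=1$ and $\rho u=c$ near $x=+\infty$, and different values of $c$ give different solutions.
\end{proof}

\section{The limit passage}\label{sec:limit}
\subsection{Uniform estimates}
We work under the assumptions of Theorem \ref{thm:cv}. The functions $\pi_n^0$ are locally bounded, uniformly in $n$, hence so are the $\rho_n^0$. Let $\chi_n(t,\cdot)$ be the flow of $u_n$ starting at time $0$. By \eqref{maxp}, $|\chi_n(t,\xi)-\xi|\le Kt$. Define $M_n$ and $W_n$ by
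\[
M_n(t,\chi_n(t,\xi))=M_n^0(\xi):=\int_0^\xi\rho_n^0,\qquad W_n(t,\chi_n(t,\xi))=W_n^0(\xi):=\int_0^\xi\rho_n^0u_n^0+\pi_n^0(\xi).
\]
Put $g_n=W_n-\pi_n$. From \eqref{AR},
\[
\partial_xM_n=\rho_n,\qquad\partial_xW_n=\rho_nw_n,\qquad\partial_xg_n=\rho_nu_n=-\partial_tM_n .
\]

\begin{lemma}\label{lem:unif}
The functions $W_n$, $g_n$, $\pi_n$ and $\rho_n$ are bounded on bounded subsets of $[0,T]\times\R$, uniformly in $n$. On such sets $\limsup_n\sup\rho_n\le1$, and $(1-\rho_n)\pi_n\to0$ uniformly. The sequence $(W_n)$ is relatively compact in $C([0,T];L^1_{loc})$. If $(\rho_n^0u_n^0)$ is bounded in $L^1$, then $(g_n)$ is bounded on $[0,T]\times\R$.
\end{lemma}
\begin{proof}
By transport, $W_n$ is bounded in $L^\infty(0,T;BV_{loc})$ and $\rho_n$ is bounded in $L^\infty(0,T;L^1_{loc})$. Since $\partial_tW_n=-u_n\partial_xW_n$, compactness follows. We have $g_n\le W_n$ and $|\partial_xg_n|\le K\rho_n$. So it suffices to bound $g_n(t,\cdot)$ from below at one point of a fixed bounded set.

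Under \eqref{H}, choose $R$ with $\int_{-R}^R\rho^0<2R-2KT$. For large $n$, the interval $\chi_n(t,[-R,R])$ is longer than the mass it carries. It therefore contains a point where $\rho_n<1$, and there $g_n\ge W_n-1$.

In the other case, $\|\partial_xg_n(t)\|_{L^1}\le C$ by \eqref{maxp}. The limit $g_n(t,-\infty)$ does not depend on $t$, since this is true of $W_n$ and of $\pi_n$. As $g_n(0,0)=0$, we get $|g_n|\le2C$.

Thus $\pi_n=W_n-g_n$ is locally bounded, and $\rho_n\le C^{1/(\gamma_n+1)}$ locally. Finally, $(1-r)r^{\gamma+1}\le1/\gamma$ for $r\in[0,1]$. This gives the claim on $(1-\rho_n)\pi_n$.
\end{proof}

\subsection{Identification of the limit}
\begin{proof}[Proof of Theorem \ref{thm:cv}(a) and (b)]
By Lemma \ref{lem:unif} at $t=0$ and the strong convergence of $\pi_n^0$ in $L^1_{loc}$, the limit data satisfy $0\le\rho^0\le1$ and \eqref{adm}.

\emph{Step 1: compactness.} Along a subsequence, $\pi_n^0$ epi-converges to an l.s.c.\ function $\pi^\flat$ \cite[Chapter 7]{RW}. This means that $\liminf\pi_n^0(x_n)\ge\pi^\flat(x)$ whenever $x_n\to x$, and that $\pi_n^0(x_n)\to\pi^\flat(x)$ for some such sequence. Using the latter sequences at finitely many points, we see that $\pi^\flat$ has locally bounded pointwise variation.

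We may also assume that $|\partial_x\pi_n^0|$ converges weakly. Near a point which is not an atom of the limit measure, the oscillation of $\pi_n^0$ is small for large $n$. So $\pi^\flat=\pi^0$ a.e., and $\pi^\flat$ is a representative of $\pi^0$. Under \eqref{NC} it is the canonical one. We use $\pi^\flat$ to define $W^0$ and $A$ in \eqref{defA}. Then $W_n^0$ epi-converges to $W^0$.

Along a further subsequence, $M_n\to M$ locally uniformly, $W_n\to\tilde W$ in $C([0,T];L^1_{loc})$ and a.e., and $g_n\to g$ weakly-$\star$ in $L^\infty_{loc}$. The pair $(M,g)$ is a mass flow with speed $K$, and $\pi_n\rightharpoonup\tilde\pi:=\tilde W-g\ge0$. The identity $\rho_ng_n=\partial_x(M_ng_n)-M_n\partial_xg_n$ shows that $\rho_ng_n\rightharpoonup\rho g$. Also $\rho_nW_n\rightharpoonup\rho\tilde W$. Hence
\begin{equation}\label{switch}
(1-\rho)\tilde\pi=0 .
\end{equation}
If $\rho^0\equiv0$, this shows that the limit is the zero solution. We assume $\rho^0\not\equiv0$ from now on.

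\emph{Step 2: the limit of $W_n$.} Given $(t,x)$, let $\chi_n(t,\xi_n)=x$. Every limit point $\xi$ of $(\xi_n)$ satisfies $M^0(\xi)=M(t,x)$. By epi-convergence, $\tilde W\ge A(M)$ a.e. With \eqref{switch} we get
\begin{equation}\label{free}
g\ge A(M)\quad\text{a.e. on }\{\rho<1\}.
\end{equation}
For $\psi\in C_c(J)$, the integral $\int\rho_nW_n\psi(M_n)\,dx$ does not depend on $t$. In the limit, $\int\rho\tilde W\psi(M)\,dx=\int A\psi\,dy$. Therefore
\begin{equation}\label{onmass}
\tilde W=A(M)\quad\text{a.e. on }\{\rho>0\}.
\end{equation}

\emph{Step 3: the upper bound.} Let $N_n=\int_0^xM_n^0-\int_0^tg_n\,ds$, so that $\partial_xN_n=M_n$ and $N_n\to N$ pointwise. Fix $\xi$, and choose $\xi_n\to\xi$ with $W_n^0(\xi_n)\to W^0(\xi)$. Put $y_n=M_n^0(\xi_n)$ and $x_n(t)=\chi_n(t,\xi_n)$. Then
\[
\frac d{dt}\big[y_nx_n-N_n(t,x_n)\big]=g_n(t,x_n)\le W_n^0(\xi_n).
\]
The point $x_n(t)$ maximises the concave function $x\mapsto y_nx-N_n(t,x)$. So for every $x$,
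\[
y_nx-N_n(t,x)\le y_n\xi_n-N_n(0,\xi_n)+tW_n^0(\xi_n).
\]
Let $n\to\infty$ and take the supremum over $x$. This gives $\Phi(t)\le\Phi_0+tA$ on $M^0(\R)$. A finite end of $J$ which is not in $M^0(\R)$ is a limit of points of $J$ where $A=U$, so the inequality holds there too, by continuity.

\emph{Step 4: the limit is a duality solution.} Suppose $\rho^0\not\equiv1$, and let $I=[z_-,z_+]\cap\R$. We claim that
\begin{equation}\label{limitformula}
\Phi(t)=\cC_I(\Phi_0+tA).
\end{equation}
Under \eqref{H} this follows from Step 3, \eqref{free} and Lemma \ref{lem:comp}. In the other case $g$ is bounded, so $\Phi(t)-\Phi_0$ is bounded and the slopes of $\Phi(t)$ lie in $I$. With Step 3 this gives the inequality $\le$. Lemma \ref{lem:comp} shows that $\Phi(t)\ge\ell$ for every affine minorant $\ell$ of $\Phi_0+tA$ with slope in $(z_-,z_+)$. Such minorants exist because $U$ is bounded. Taking convex combinations with one of them covers the slopes at the ends of $I$. This proves \eqref{limitformula}.

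Now $\Phi$ satisfies (L1) by Lemma \ref{lem:leg}. It satisfies (L2) by \eqref{limitformula} and convex combination of minorants, and (L3) by Lemma \ref{lem:env}(a). Let $(\rho,m,\pi)$ be the duality solution given by Proposition \ref{prop:eul}. By \eqref{onmass}, $\tilde\pi=\pi$ on $\{\rho>0\}$, and both functions vanish on $\{\rho=0\}$. So $\tilde\pi=\pi$ and $\partial_x\tilde W=m$, which gives all the stated convergences.

If $\rho^0\equiv1$, then $\Phi(t)$ is bounded and convex on $\R$, hence constant. So $M=x$ and $\partial_xg=0$, and $\tilde W=W^0$ by \eqref{onmass}. The limit $(1,m^0,\tilde\pi)$ is then an entropy duality solution with $u=0$.

Under \eqref{NC} the representative is canonical, so the limit is an entropy duality solution. Under \eqref{H} it is unique, and so the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cv}(c)]
Choose smooth functions $r_k$ with values in a compact subset of $(0,1)$, equal to $1/2$ outside a compact set, with $r_k\to\rho^0$ in $L^1_{loc}$. Choose $u_k\in C_c^\infty$ with $|u_k|\le K$ and $u_k\to u^0$ in $L^1_{loc}$. Let $\theta_k$ be a mollification, at a scale $\varepsilon_k\to0$, of $(\pi^0-1/k)_+\mathbf 1_{[-k,k]}$. The closure of $\{\pi^0>1/k\}$ lies in $\{\pi^0>0\}$ up to a countable set. So we can choose $\varepsilon_k$ such that $\{\theta_k>0\}\setminus\{\pi^0>0\}$ has measure at most $1/k$. The sequence $(\theta_k)$ is bounded in $BV_{loc}$, converges to $\pi^0$, and satisfies \eqref{NC}.

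Define $\rho_{n,k}$ by
\[
\tfrac{\gamma_n}{\gamma_n+1}\rho_{n,k}^{\gamma_n+1}=\theta_k+\tfrac{\gamma_n}{\gamma_n+1}r_k^{\gamma_n+1}.
\]
For fixed $k$ and $n\to\infty$, the last term tends to $0$ in $C^1$, and $\rho_{n,k}\to\max\{r_k,\mathbf 1_{\{\theta_k>0\}}\}$ boundedly. This limit tends to $\rho^0$ in $L^1_{loc}$ as $k\to\infty$. The data $(\rho_{n,k(n)},u_{k(n)})$ have the required properties if $k(n)\to\infty$ slowly enough.
\end{proof}

\subsection{The rate of convergence}
\begin{proof}[Proof of Theorem \ref{thm:rate}]
Here $J=\R$, and we use the decomposition $u^0=w^0$, $\pi^0=0$ for the limit problem. Thus $A=U$, $A'=w^0\circ X^0$, and the oscillation of $A$ is at most $\Lambda$. Let $X_\gamma(t,\cdot)$ be the inverse of the cumulative mass $M_\gamma(t,\cdot)$. Put
\[
v_\gamma=\partial_yX_\gamma,\qquad\bar v=1/\bar\rho,\qquad q(v)=\tfrac\gamma{\gamma+1}v^{-\gamma-1}.
\]
For the limit solution put $v=\partial_yX\ge1$ and $p=A-G$, which is $\pi$ in mass coordinates. The two systems read
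\begin{equation}\label{lagr}
\partial_tX_\gamma=A'-\partial_yq(v_\gamma),\qquad\partial_tX=A'-\partial_yp,\qquad X_\gamma(0)=X(0)=X^0 .
\end{equation}
The function $X$ is Lipschitz, by Lemma \ref{lem:ol} with some $\tau>0$. The function $p$ is nondecreasing in $t$, and $v=1$ wherever $p>0$. For $s>0$, the function $\Phi(t)+s\inf A$ is a convex minorant of $\Phi_0+(t+s)A$. So $G\ge\inf A$, and $0\le p\le\Lambda$.

On each half-line $\pm y\ge R$, the function $A$ is constant and $\Phi_0''=\bar v-1$. Let
\[
L=R+1+\big(2T\Lambda/(\bar v-1)\big)^{1/2}.
\]
If $|y|\ge L-1$, the tangent to $\Phi_0+tA$ at $y$ is a global minorant, so $y$ is a contact point. Hence for $|y|\ge L$ we have $X=X^0$, $v=\bar v$ and $p=0$. It follows that $\int_{-L}^Lv\,dy\le2R+2L\bar v$.

\emph{Step 1: the corrector.} Let $\eta=\gamma^{-3}$, and take $\gamma$ so large that $q(\bar v)\le\eta$. Define $\sigma$ by $q(1+\sigma(r))=r+\eta$. This function is decreasing, and $|\sigma|\le\delta:=C\log\gamma/\gamma$ on $[0,\Lambda]$. Put
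\[
e=\sigma(p)\,\mathbf 1_{[-L,L]}(y),\qquad\tilde v=v+e>0,\qquad\omega=q(\tilde v)-p-q(\bar v).
\]
Then $e$ is nonincreasing in $t$. For $|y|>L$ we have $\omega=0$. For $|y|\le L$ we have $q(\tilde v)=p+\eta$ if $p>0$, and $0<q(\tilde v)\le\eta$ if $p=0$. Thus $|\omega|\le\eta\,\mathbf 1_{[-L,L]}$.

With $b=4L\delta$, define
\[
D^+=X_\gamma-X+\int_y^\infty e\,dy'-b,\qquad D^-=X-X_\gamma+\int_{-\infty}^ye\,dy'-b .
\]
Both integrals are nonincreasing in $t$ and at most $b/2$ in absolute value. Also $\partial_yD^\pm=\pm(v_\gamma-\tilde v)$. The functions $D^\pm$ are negative at $t=0$. They are also negative for large $|y|$, uniformly in $t$, because $u_\gamma\in C([0,T];H^3)$ decays at infinity.

\emph{Step 2: the energy estimate.} Let $D$ be either of $D^\pm$, and let $D_+$ be its positive part. In the chain rule for $\frac12D_+^2$, the part of $D$ which is nonincreasing in $t$ gives a nonpositive contribution. Using \eqref{lagr} and integrating by parts in $y$, we obtain
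\begin{align*}
\tfrac12\|D_+(t)\|_{L^2}^2&\le\pm\int_0^t\!\!\int D_+\,\partial_t(X_\gamma-X)\,dy\,ds\\
&=\int_0^t\!\!\int_{\{D>0\}}(v_\gamma-\tilde v)\big(q(v_\gamma)-q(\tilde v)+\omega\big)\,dy\,ds\le\eta\int_0^t\!\!\int_{-L}^L|\partial_yD_+|\,dy\,ds .
\end{align*}
The last step uses that $q$ is decreasing. For $D=D^+$ we have $\partial_yD_+\ge-\tilde v$, and therefore
\[
\int_{-L}^L|\partial_yD_+|\,dy\le2\int_{-L}^L\tilde v\,dy+D_+(L),\qquad D_+(L)\le\bar v+\int_L^{L+1}D_+\,dy .
\]
For $D=D^-$ we have $\partial_yD_+\le\tilde v$, and the same bounds hold with $D_+(-L)$ and the interval $[-L-1,-L]$. So the finite number $S=\sup_t\|D_+(t)\|_{L^2}$ satisfies $S^2\le C\eta(1+S)$. Hence $S^2\le C\gamma^{-3}$.

\emph{Step 3: the upper bound.} Choose $h=C/\gamma$ with $h^3>S^2$ for both signs. Suppose that $X_\gamma(t,y)\ge X(t,y+h)+2b+h$. Both maps are increasing, so $D^+\ge h$ on $[y,y+h]$, which contradicts the choice of $h$. Since $\partial_yX\ge1$, we conclude that $X_\gamma(t,y)\le X(t,y+2h+2b)$. In the same way, $D^-$ gives $X_\gamma(t,y)\ge X(t,y-2h-2b)$. These two inequalities mean that
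\begin{equation}\label{Mrate}
\|M_\gamma-M\|_{L^\infty((0,T)\times\R)}\le2h+2b\le C\,\frac{\log\gamma}\gamma .
\end{equation}
As $d_\gamma\le2\|M_\gamma-M\|_{L^\infty}$, the upper bound is proved.

\emph{Step 4: optimality.} Let $w^0=0$ and $\rho^0=1$ on $[-1,1]$. Then $\rho(t)=\rho^0$. Put $P=\int_0^tq(v_\gamma)\,ds$, so that $v_\gamma=v^0-\partial_y^2P$ with $v^0=\partial_yX^0$. Fix $\theta\in C_c^\infty(\R)$ with $\theta\le0$ and $\theta''=1$ on $[-R,R]$, and let $\beta=2\log\gamma/\gamma$. For large $\gamma$ we have $v^0+\beta\theta''\ge1+\beta$ everywhere, and $q(1+\beta)<1/\gamma$.

The function $Q=P+\beta\theta-t/\gamma$ is nonpositive at $t=0$ and in the limit $|y|\to\infty$. At a positive maximum we would have $\partial_y^2Q\le0$, so $v_\gamma\ge1+\beta$ and $\partial_tQ<0$. This is impossible. Hence $P\le C\log\gamma/\gamma$.

By \eqref{Mrate}, $M_\gamma(t,[-1,1])\subset[-2,2]$ for large $\gamma$. Since $\int_{-1}^1\rho_\gamma\,dx\ge2-d_\gamma$, Jensen's inequality gives
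\[
2T\Big(1-\frac{d_\gamma}2\Big)^{\gamma+2}\le\int_0^T\!\!\int_{-1}^1\rho_\gamma^{\gamma+2}\,dx\,dt\le\frac{\gamma+1}\gamma\int_{-2}^2P(T,y)\,dy\le C\,\frac{\log\gamma}\gamma .
\]
Taking logarithms yields $d_\gamma\ge(2-o(1))\log\gamma/\gamma$.
\end{proof}

Theorem \ref{thm:main} follows from Theorems \ref{thm:ex}, \ref{thm:un}, \ref{thm:cv} and \ref{thm:rate}.

\section{Final discussion}\label{sec:final}
\subsection{Sharpness of the hypotheses}
\emph{The bound $1/t$.} Let $\rho^0=1/2$, $u^0=\sgn x$ and $\pi^0=0$. The unique entropy duality solution has $\rho=\frac12\mathbf 1_{\{|x|>t\}}$, with $u=\sgn x$ on $\{|x|>t\}$. This forces $\alpha\ge1/t$. So these admissible data have no solution with $\alpha\in L^1(0,T)$.

\medskip
\emph{Conditions (v) and \eqref{NC}.} Let $\rho^0=\pi^0=\mathbf 1_{(-1,1)}$ and $u^0=\sgn x$. The entropy duality solution is a block at rest:
\[
\rho=\mathbf 1_{(-1,1)},\qquad\rho u=0,\qquad\pi=|x|\,\mathbf 1_{(-1,1)} .
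\]
The representative of $\pi^0$ which vanishes at the origin gives, by Proposition \ref{prop:eul}, a second duality solution, in which the block breaks:
\[
\rho=\pi=\mathbf 1_{\{t<|x|<1+t\}},\qquad\rho u=\rho\sgn x .
\]
Two opposite Dirac masses of $m$ are created at the origin, so (v) fails.

Both solutions are limits of \eqref{AR}. To obtain the second, multiply $\theta_k$ in the proof of Theorem \ref{thm:cv}(c) by a cut-off which vanishes on a shrinking neighbourhood of $0$, and use \eqref{limitformula}. Alternating the two sequences gives data which satisfy \eqref{data} and whose solutions do not converge.

\medskip
\emph{The existence time.} Let $\rho^0=\mathbf 1_{\{|x|>1\}}$, $u^0=-K\sgn x$ and $\pi^0=0$, so that $z_+-z_-=2$. By Lemmas \ref{lem:leg} and \ref{lem:lag}, any duality solution satisfies $\Phi(t,y)\le(1-Kt)|y|$. No finite convex function does so when $Kt>1$. Hence the constant $2$ in the condition $2KT<z_+-z_-$ cannot be lowered.

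\subsection{Non-uniqueness and remaining questions}
Take any $\rho^0\not\equiv1$ with $z_+<\infty$, and let $m^0=0$. Theorem \ref{thm:un}(b) gives a continuum of solutions in the class of \cite{CMPZ}, besides the state of rest. In each of them a congested block enters from $+\infty$ and sweeps up the free space. This happens even when $\rho^0<1$ everywhere, as for $\rho^0=1-\frac12e^{-|x|}$. By Theorem \ref{thm:un}(a), non-uniqueness in that class can only occur when the free space is finite on at least one side. This answers the question raised in \cite[Section 5.2]{CMPZ}.

Three points are left open. When $1-\rho^0\in L^1(\R)$, we do not determine the maximal existence time for each datum. Under \eqref{H}, we can decide whether the solution has $\alpha\in L^1(0,T)$ only through \eqref{formula} or the sufficient condition of Theorem \ref{thm:ex}(c). Finally, the rate in Theorem \ref{thm:rate} is proved only for compact perturbations of a free state.

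\begin{thebibliography}{99}
\bibitem{Be} F. Berthelin, Existence and weak stability for a pressureless model with unilateral constraint, \emph{Math. Models Methods Appl. Sci.} 12 (2002), 249--272.
\bibitem{BBCR} F. Bouchut, Y. Brenier, J. Cortes, J.-F. Ripoll, A hierarchy of models for two-phase flows, \emph{J. Nonlinear Sci.} 10 (2000), 639--660.
\bibitem{BJ} F. Bouchut, F. James, One-dimensional transport equations with discontinuous coefficients, \emph{Nonlinear Anal.} 32 (1998), 891--933.
\bibitem{BG} Y. Brenier, E. Grenier, Sticky particles and scalar conservation laws, \emph{SIAM J. Numer. Anal.} 35 (1998), 2317--2328.
\bibitem{BH} C. Burtea, B. Haspot, New effective pressure and existence of global strong solution for compressible Navier-Stokes equations with general viscosity coefficient in one dimension, \emph{Nonlinearity} 33 (2020).
\bibitem{CGS} J. A. Carrillo, P. Gwiazda, J. Skrzeczkowski, A new formula for the Wasserstein distance between solutions to (nonlinear) continuity equations, arXiv:2603.25634.
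\bibitem{CMPZ} N. Chaudhuri, M. A. Mehmood, C. Perrin, E. Zatorska, Duality solutions to the hard-congestion model for the dissipative Aw-Rascle system, arXiv:2402.08295. Statements are numbered as in the arXiv version.
\bibitem{CNPZ} N. Chaudhuri, L. Navoret, C. Perrin, E. Zatorska, Hard congestion limit of the dissipative Aw-Rascle system, \emph{Nonlinearity} 37 (2024), 045018.
\bibitem{DDP} N. David, T. D\k{e}biec, B. Perthame, Convergence rate for the incompressible limit of nonlinear diffusion-advection equations, arXiv:2108.00787.
\bibitem{DMS} N. David, A. R. M\'esz\'aros, F. Santambrogio, Improved convergence rates for the Hele-Shaw limit in the presence of confining potentials, arXiv:2405.07227.
\bibitem{ERS} W. E, Yu. G. Rykov, Ya. G. Sinai, Generalized variational principles, global weak solutions and behavior with random initial data for systems of conservation laws arising in adhesion particle dynamics, \emph{Comm. Math. Phys.} 177 (1996), 349--380.
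\bibitem{Fi} A. F. Filippov, Differential equations with discontinuous right-hand side, \emph{Mat. Sb.} 51 (1960), 99--128.
\bibitem{HW} F. Huang, Z. Wang, Well posedness for pressureless flow, \emph{Comm. Math. Phys.} 222 (2001), 117--146.
\bibitem{LM} A. Lefebvre-Lepot, B. Maury, Micro-macro modelling of an array of spheres interacting through lubrication forces, \emph{Adv. Math. Sci. Appl.} 21 (2011).
\bibitem{Me} M. A. Mehmood, Hard congestion limit of the dissipative Aw-Rascle system with a polynomial offset function, arXiv:2306.01379.
\bibitem{NS} L. Natile, G. Savar\'e, A Wasserstein approach to the one-dimensional sticky particle system, \emph{SIAM J. Math. Anal.} 41 (2009), 1340--1365.
\bibitem{Pe} C. Perrin, Microscopic derivation of the one-dimensional constrained Euler equations, arXiv:2604.02844.
\bibitem{PW} C. Perrin, M. Westdickenberg, One-dimensional granular system with memory effects, \emph{SIAM J. Math. Anal.} 50 (2018), 5921--5946.
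\bibitem{PS} I. Pinheiro, F. Santambrogio, Sharp convergence rate for stationary states of the porous medium equation, arXiv:2610.19086.
\bibitem{PR} F. Poupaud, M. Rascle, Measure solutions to the linear multi-dimensional transport equation with non-smooth coefficients, \emph{Comm. Partial Differential Equations} 22 (1997), 337--358.
\bibitem{RW} R. T. Rockafellar, R. J.-B. Wets, \emph{Variational Analysis}, Springer, 1998.
\bibitem{Wo} G. Wolansky, Dynamics of a system of sticking particles of finite size on the line, \emph{Nonlinearity} 20 (2007), 2175--2189.
\end{thebibliography}
\end{document}
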